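\documentclass{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Regularity of Multi-Black Hole Horizons]{On the Optimal Regularity of the Horizons of Static Multi-Black Holes in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Any number of extremally charged black holes can rest in equilibrium in every spacetime dimension $D\geq 4$. For $D\geq 6$ the horizons of these Majumdar--Papapetrou solutions are known to be curvature singularities when the configuration is generic or collinear. In this paper the optimal H\"older regularity of every horizon of every finite configuration is determined for $D\geq5$. It is proved that multi-black holes with all horizons of class $C^2$ exist if and only if $D\leq 6$. The best exponent is $5/2$ for $D=5$, and $7/3$ for $D=6$, where it is attained by a configuration of $243$ black holes. For $D\geq 7$ it is at most $D/(D-3)$, and this value is attained for all large $D$. The proof uses blow-up of the centres, Gaussian null coordinates, a sum rule for multipole moments, and a fixed point argument.
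\end{abstract}

\maketitle

\section{Introduction}

The solutions of Majumdar \cite{Majumdar} and Papapetrou \cite{Papapetrou} describe $N$ bodies whose gravitational attraction is cancelled by their electric repulsion. Hartle and Hawking \cite{HartleHawking} showed that the bodies are black holes, and that the metric continues analytically through each horizon. Myers \cite{Myers} found the corresponding solutions in every spacetime dimension $D\geq5$, and by a theorem of Lucietti \cite{Lucietti} they exhaust the static, asymptotically flat, extreme black holes of Einstein--Maxwell theory, under mild regularity assumptions. Gibbons, Horowitz and Townsend \cite{GHT} suggested that in these dimensions the horizons are no longer smooth once $N\geq 2$. This raises the question of how regular a static multi-black hole can be and, above all, whether its horizons can be free of curvature singularities.

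Welch \cite{Welch} confirmed the loss of smoothness for black holes on a common axis. For such configurations Candlish and Reall \cite{CandlishReall} showed that the metric is generically $C^2$ but not $C^3$ when $D=5$, among extensions that preserve the symmetries. When $D\geq 6$ they found a curvature singularity at the horizon which no choice of masses or positions on the axis removes, and they concluded that fine tuning can improve the differentiability only in five dimensions. The singularity was recovered by another method in \cite{KIMT}. The series computations were carried over to generic coplanar configurations in \cite{GKRS}, and to generic configurations in \cite{Gowdigere}, with the same degrees of differentiability. None of this decides what happens for special configurations that are not collinear.

Our main result, Theorem \ref{thm:main}, answers the question for all finite configurations and all extensions. In six dimensions the singularity can be avoided: there is a configuration of $243$ black holes whose metric extends through every horizon with class $C^{7/3}$, and no multi-black hole does better. In seven or more dimensions at least one horizon always fails to be $C^2$. In five dimensions the best regularity common to all horizons is $C^{5/2}$, without exception. These statements rest on Theorem \ref{thm:local}, which gives the exact H\"older exponent of each individual horizon.

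The origin of the fractional exponents is easy to describe. Put $p=D-3$ and let $r$ be the Euclidean distance to one of the centres. The affine distance $\lambda$ to its horizon along a light ray is comparable to $r^p$. The $l$-th multipole of the field of the other black holes perturbs the geometry at relative order $r^{p+l}\sim\lambda^{1+l/p}$, which is smooth in $\lambda$ only if $p$ divides $l$. The dipole is exceptional. Its leading contribution is absorbed by a conformal motion of the horizon, and it first appears in the metric at order $\lambda^{2+1/p}$.

The local part of the paper is closest to \cite{CandlishReall}. The use of Gaussian null coordinates, the expansion in powers of $\lambda^{1/p}$ and the matching to an interior solution are taken from there, and the powers $5/2$ and $1+2/p$ are visible in the series computed there. We prove that the expansion converges, find its first fractional term in closed form, and show that no other extension removes this term. The last step is related to the comparison of extensions by Chru\'sciel \cite{Chrusciel} and Sbierski \cite{SbierskiUniqueness}, and to Sbierski's use of the connection as an obstruction in low regularity \cite{SbierskiHolonomy}. We give a direct proof of what is needed.

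The paper is organised as follows. In Section \ref{sec:coordinates} a centre is blown up to a sphere. This desingularises the eikonal equation and produces coordinates that reach the horizon. In Section \ref{sec:single} the regularity of one horizon is expressed in terms of multipoles. Section \ref{sec:all} determines which multipoles can vanish at all centres at once, and ends with the main theorem. The six-dimensional example is verified in Appendix \ref{sec:appendix}.

This outline also explains the role of six dimensions. A metric of class $C^2$ requires the multipoles of degrees $2,\dots,p-1$ to vanish at every centre. We show that all quadrupoles can vanish, but that a sum rule then forces some octupole to be non-zero. For $D=6$ the octupole enters at the integer order $\lambda^2$ and does no harm, so the first obstruction comes at order $\lambda^{7/3}$. For $D\geq 7$ it enters at order $\lambda^{1+3/p}$, and $1+3/p<2$.

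\section{Coordinates Near a Horizon}\label{sec:coordinates}

\subsection{The Majumdar--Papapetrou spacetimes}

Let $D\geq5$, $n=D-1$ and $p=D-3$. A \emph{configuration} consists of distinct centres $x_1,\dots,x_N\in\R^n$ and masses $m_1,\dots,m_N>0$. It determines the harmonic function
\begin{equation}\label{eqn:H}
H(x)=1+\sum_{i=1}^N m_i|x-x_i|^{-p}
\end{equation}
and, on $M=\R\times(\R^n\setminus\{x_1,\dots,x_N\})$, the fields
\begin{equation}\label{eqn:MP}
g=-H^{-2}dt^2+H^{2/p}|dx|^2,\qquad F=-d(H^{-1})\wedge dt .
\end{equation}
In suitable units, \eqref{eqn:MP} solves the Einstein--Maxwell equations whenever $H$ is a positive harmonic function on an open subset of $\R^n$ \cite{Myers,CandlishReall}.

For non-integer $\mu>0$, the class $C^\mu$ consists of the functions whose derivatives of order $\lfloor\mu\rfloor$ are locally H\"older continuous with exponent $\mu-\lfloor\mu\rfloor$.

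\begin{definition}
Let $\beta\geq1$. A \emph{$C^\beta$ extension} of $(M,g)$ is a smooth $D$-manifold $\tilde M$ with a $C^\beta$ Lorentzian metric $\tilde g$, together with a $C^2$ isometric embedding $\iota:M\to\tilde M$. It \emph{crosses the $i$-th horizon} if there is a causal geodesic $c:[0,\tau_*)\to M$, $\tau_*\leq\infty$, such that as $\tau\to\tau_*$ the position $x(c(\tau))$ tends to $x_i$ and $\iota(c(\tau))$ converges in $\tilde M$.
\end{definition}

An extension need not have any symmetry or satisfy any field equation, and a single geodesic is enough for it to cross a horizon.

Expand the potential of the other black holes about $x_i$,
\begin{equation}\label{eqn:multipoles}
h_i(x):=\sum_{j\neq i}m_j|x-x_j|^{-p},\qquad h_i(x_i+\xi)=\sum_{l\geq0}P_{i,l}(\xi).
\end{equation}
The \emph{multipole} $P_{i,l}$ is a homogeneous harmonic polynomial of degree $l$. For $l=1,2,3$ it is called the dipole, quadrupole and octupole at $x_i$.

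\begin{definition}\label{def:exponent}
A degree $l$ is \emph{fractional} if $p$ does not divide $l$. Put $e(1)=2+1/p$ and $e(l)=1+l/p$ for $l\geq2$. The \emph{exponent of the $i$-th horizon} is
\[
\alpha_i=\min\{e(l)\;:\; l\text{ is fractional and } P_{i,l}\neq0\},
\]
with $\alpha_i=\infty$ if there is no such $l$.
\end{definition}

A finite $\alpha_i$ is larger than $1$ and is never an integer.

\subsection{Blow-Up and Desingularisation}\label{sec:blowup}

Fix $i$. Translate and rescale $x$ so that $x_i=0$ and $m_i=1$, and blow up the origin by writing $x=r\omega$ with $\omega$ in the unit sphere $\Sph\subset\R^n$. Then
\begin{equation}\label{eqn:localH}
H=r^{-p}+\sum_{l\geq0}r^lY_l(\omega),
\end{equation}
where $Y_0$ is constant and, for $l\geq1$, $Y_l$ is a positive multiple of $P_{i,l}|_{\Sph}$. The rest of this section applies to any harmonic function of the form \eqref{eqn:localH} near the origin.

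Let $\sigma$ be $p^2$ times the unit round metric on $\Sph$. Norms, gradients and Hessians on $\Sph$ refer to $\sigma$. In particular
\begin{equation}\label{eqn:eigen}
\dim\Sph=p+1,\qquad \Delta Y_l=-\theta(1+\theta)Y_l,\qquad \theta=l/p .
\end{equation}
Introduce
\[
\rho=r^p,\qquad W=\rho H=1+\sum_{l\geq0}\rho^{1+l/p}Y_l,\qquad u=H^{-1}=\rho/W .
\]
After rescaling $t$, and up to constant factors which will be suppressed, the fields are
\begin{equation}\label{eqn:blownup}
g=-u^2dt^2+W^{2/p}\left(\rho^{-2}d\rho^2+\sigma\right),\qquad F=du\wedge dt .
\end{equation}

For $\mu\in\frac1p\mathbb Z$, the symbol $O(\rho^\mu)$ will stand for $r^{p\mu}$ times a quantity that is analytic in $(r,\omega)$ near $\{0\}\times\Sph$. Such error terms may be differentiated.

We seek a null coordinate $v=t+S(\rho,\omega)$. With $V=W^{1+1/p}$, the differential $dv$ is null if
\begin{equation}\label{eqn:eikonal}
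\rho^2\partial_\rho S=Q,\qquad Q:=\left(V^2-\rho^2|\nabla S|^2\right)^{1/2}.
\end{equation}
This equation is singular at $\rho=0$. Put $V_0=(1+\rho Y_0)^{1+1/p}$ and let $S_0(\rho)$ be a primitive of $\rho^{-2}V_0$.

\begin{lemma}\label{lem:eikonal}
Near $r=0$, equation \eqref{eqn:eikonal} has a unique solution $S=S_0+\psi$ with $\psi=O(\rho^{1/p})$. If $Y_l=0$ for all fractional $l$, then $\psi$ is analytic in $(\rho,\omega)$.
\end{lemma}

\begin{proof}
In the variable $r$ the equation reads
\[
\partial_r\psi=p\,\frac{r^{-p-1}(V^2-V_0^2)-r^{p-1}|\nabla\psi|^2}{(V^2-r^{2p}|\nabla\psi|^2)^{1/2}+V_0}.
\]
The function $V^2-V_0^2$ is divisible by $r^{p+1}$, so the right side is analytic at $r=0$. The Cauchy--Kovalevskaya theorem and the compactness of $\Sph$ give a unique analytic solution vanishing at $r=0$. If only powers of $r^p$ occur in $W$, then $W$ is analytic in $(\rho,\omega)$ and $V^2-V_0^2$ is divisible by $\rho^2$. The same argument then applies in the variable $\rho$.
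\end{proof}

\subsection{Gaussian Null Coordinates}

\begin{proposition}\label{prop:GNC}
The part of $M$ over a punctured neighbourhood of $x_i$ has coordinates $(v,\lambda,y)\in\R\times(0,\e)\times\Sph$, with $\partial_v=\partial_t$, in which
\begin{equation}\label{eqn:GNC}
g=2\,dv\,d\lambda-u^2dv^2+2b_a\,dv\,dy^a+\gamma_{ab}\,dy^ady^b .
\end{equation}
The components of $g$ and $F$ are analytic functions of $(\lambda^{1/p},y)$ near $\lambda=0$, and
\begin{equation}\label{eqn:leading}
u=\lambda+O(\lambda^2),\qquad b=O(\lambda^2),\qquad\gamma=\sigma+O(\lambda).
\end{equation}
If $Y_l=0$ for all fractional $l$, the components are analytic in $(\lambda,y)$.
\end{proposition}

\begin{proof}
The spacetime gradient of $v$ is the null vector field
\[
L=-u^{-2}\partial_t+W^{-2/p}(Q\,\partial_\rho+\nabla\psi).
\]
Define $\lambda$ and $y$ by $L\lambda=1$ and $Ly=0$, with $\lambda=0$ and $y=\omega$ at $r=0$. In other words, $\omega(\rho,y)$ and $\lambda(\rho,y)$ solve
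\begin{equation}\label{eqn:rays}
\frac{d\omega}{d\rho}=\frac{\nabla\psi}{Q},\qquad\frac{d\lambda}{d\rho}=\frac{W^{2/p}}{Q},\qquad \omega(0,y)=y,\quad\lambda(0,y)=0 .
\end{equation}
Written in the variable $r$, this is an analytic system. Since $Q=V_0+O(\rho^{1+1/p})$, we get
\[
\omega=y+O(\rho^{1+1/p}),\qquad \lambda=\lambda_0(\rho)+O(\rho^{2+1/p}),
\]
where $\lambda_0(\rho)=\rho+O(\rho^2)$ does not depend on $y$. Hence $(r,\omega)\mapsto(\lambda^{1/p},y)$ is an analytic change of coordinates near $\{0\}\times\Sph$, and we may write $O(\lambda^\mu)$ for $O(\rho^\mu)$.

In the new coordinates $L=\partial_\lambda$, so $g(\partial_\lambda,\cdot)=dv$. Let a subscript $a$ on $\rho,\omega,u,S$ denote $\partial/\partial y^a$ at fixed $\lambda$. Substituting $dt=dv-dS$ in \eqref{eqn:blownup} gives \eqref{eqn:GNC} with
\begin{equation}\label{eqn:coefficients}
\begin{gathered}
b_a=u^2S_a,\qquad S_a=Q\rho^{-2}\rho_a+\sigma(\nabla\psi,\omega_a),\\
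\gamma_{ab}=W^{2/p}\left(\sigma(\omega_a,\omega_b)+\rho^{-2}\rho_a\rho_b\right)-u^2S_aS_b .
\end{gathered}
\end{equation}
As $\partial_\lambda S=u^{-2}$, the Maxwell field is
\begin{equation}\label{eqn:F}
F=du\wedge dv+(u^{-2}u_a-S_a\partial_\lambda u)\,d\lambda\wedge dy^a-u_aS_b\,dy^a\wedge dy^b .
\end{equation}
Both $\rho_a$ and $u_a$ are $O(\lambda^{2+1/p})$, so these expressions are analytic in $(\lambda^{1/p},y)$ and satisfy \eqref{eqn:leading}. If the fractional $Y_l$ vanish, then \eqref{eqn:rays} is analytic in $\rho$ by Lemma \ref{lem:eikonal}, which gives the last claim.
\end{proof}

\section{Regularity of a Single Horizon}\label{sec:single}

In this section we prove Theorem \ref{thm:local}, which states that $\alpha_i$ is the exact regularity of the $i$-th horizon. We first find the leading fractional term of \eqref{eqn:GNC}, and then show that it survives in any extension.

\subsection{The First Fractional Term}

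Let $\bar H$ be the harmonic function obtained by deleting the terms of fractional degree from \eqref{eqn:localH}. Applied to $\bar H$, Proposition \ref{prop:GNC} gives fields $\bar g,\bar F$ that are analytic on $\R\times(-\e,\e)\times\Sph$. They solve the Einstein--Maxwell equations for $\lambda>0$, and hence everywhere. We compare $g$ and $\bar g$ at equal values of $(v,\lambda,y)$.

\begin{proposition}\label{prop:firstterm}
Suppose that $\alpha=\alpha_i$ is finite. Then $F=\bar F+O(\lambda^{1/p})$ and
\[
g=\bar g+\lambda^\alpha K,
\]
where the components of $K$ are analytic in $(\lambda^{1/p},y)$, $K(\partial_\lambda,\cdot)=0$, and $K$ does not vanish identically on $\lambda=0$.
\end{proposition}

\begin{proof}
Let $l_0$ be the least fractional degree with $Y_{l_0}\neq0$, and put $\kappa=l_0/p$. Write $\delta$ for the difference between a quantity computed from $H$ and the same quantity computed from $\bar H$. All sums run over fractional $l$, with $\theta=l/p$. Thus $\delta W=\sum\rho^{1+\theta}Y_l$.

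By \eqref{eqn:eikonal},
\[
\rho^2\partial_\rho\delta\psi=\delta Q=\frac{\delta(V^2)-\rho^2\sigma(\nabla\psi+\nabla\bar\psi,\nabla\delta\psi)}{Q+\bar Q}.
\]
Here $Q+\bar Q=2+O(\rho)$ and $\delta(V^2)=(2+2/p)\,\delta W+O(\rho^{2+\kappa})$. If $\delta\psi=O(\rho^\mu)$ with $\mu>0$, the equation improves this to $O(\rho^{\min(\kappa,\mu+1)})$. Hence $\delta\psi=O(\rho^\kappa)$, and one more substitution yields
\[
\delta Q=\frac{p+1}{p}\,\delta W+O(\rho^{2+\kappa}),\qquad
\delta\psi=\frac{p+1}{p}\sum\frac{\rho^\theta}{\theta}Y_l+O(\rho^{1+\kappa}).
\]
The same iteration applies to \eqref{eqn:rays}. In a chart of $\Sph$, at fixed $(\rho,y)$, it gives
\[
\partial_\rho\delta\omega=\nabla\delta\psi+O(\rho^{1+\kappa}),\qquad
\partial_\rho\delta\lambda=-\frac{p-1}{p}\,\delta W+O(\rho^{2+\kappa}).
\]
Integrating, and then passing to fixed $(\lambda,y)$, we obtain
\begin{align*}
\delta\omega&=\frac{p+1}{p}\sum\frac{\lambda^{1+\theta}}{\theta(1+\theta)}\nabla Y_l+O(\lambda^{2+\kappa}),\\
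\delta\rho&=\frac{p-1}{p}\sum\frac{\lambda^{2+\theta}}{2+\theta}Y_l+O(\lambda^{3+\kappa}).
\end{align*}
In particular $\delta u=O(\lambda^{2+\kappa})$ and $\delta S_a=O(\lambda^\kappa)$, so that $\delta F=O(\lambda^\kappa)$ by \eqref{eqn:F}.

Now substitute into \eqref{eqn:coefficients}. Modulo $O(\lambda^{2+\kappa})$, the only contributions to $\delta\gamma$ are $(2/p)\,\delta W\sigma$ and the Lie derivative of $\sigma$ along $\delta\omega$. The result is $\delta(u^2)=O(\lambda^{3+\kappa})$ and
\begin{align}
\delta b&=\sum\left(\frac{p-1}{p(2+\theta)}+\frac{p+1}{p\theta}\right)\lambda^{2+\theta}\,dY_l+O(\lambda^{3+\kappa}),\label{eqn:deltab}\\
\delta\gamma&=\sum\frac{2(p+1)}{p\theta(1+\theta)}\,\lambda^{1+\theta}\left(\nabla^2Y_l+\frac{\theta(1+\theta)}{p+1}Y_l\,\sigma\right)+O(\lambda^{2+\kappa}).\label{eqn:deltagamma}
\end{align}
By \eqref{eqn:eigen}, the bracket in \eqref{eqn:deltagamma} is the trace-free Hessian of $Y_l$. It vanishes for $l=1$. Its divergence is $-\frac{(l-1)(l+p+1)}{p(p+1)}\,dY_l$, so it is non-zero when $l\geq2$ and $Y_l\neq0$.

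Let $l_1$ be the least fractional degree $l\geq2$ with $Y_l\neq0$, or $\infty$ if there is none. If $l_0\geq2$, or if $l_0=1$ and $l_1<p$, then $\alpha=1+l_1/p<2+\kappa$, and the leading term of $\delta g$ is the term $l=l_1$ of \eqref{eqn:deltagamma}. In the remaining case $l_0=1$, $l_1>p$ and $\alpha=2+1/p$. Then $\delta g=O(\lambda^\alpha)$, and the coefficient of $\lambda^\alpha$ in \eqref{eqn:deltab} is a positive multiple of $dY_1\neq0$.
\end{proof}

\subsection{Comparison of Extensions}

Assume that $\alpha=\alpha_i$ is finite and that a $C^\beta$ extension with $\beta>\alpha$ crosses the $i$-th horizon along a geodesic $c$. Reversing $t$ if necessary, we take $c$ to be future directed. Choose a chart of $\tilde M$ around the limit of $\iota\circ c$, and let $\varphi$ be the expression of $\iota$ in this chart and the coordinates $(v,\lambda,y)$. By Proposition \ref{prop:firstterm}, the Christoffel symbols $\Gamma$ of \eqref{eqn:GNC} are $C^{\alpha-1}$ up to $\lambda=0$. Those of $\tilde g$, denoted by $\tilde\Gamma$, are $C^{\beta-1}$.

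\begin{lemma}\label{lem:geodesic}
The parameter $\tau_*$ is finite, and $c$ and $\varphi\circ c$ have bounded coordinate velocities as $\tau\to\tau_*$. In particular, $c$ converges to a point $z_*$ of $\R\times\{0\}\times\Sph$.
\end{lemma}

\begin{proof}
Near the limit of $\varphi\circ c$, the light cones of $\tilde g$ lie inside a fixed Minkowskian cone. A convergent causal curve therefore has finite Euclidean length. By the geodesic equation, the logarithm of the Euclidean speed of $\varphi\circ c$ has bounded derivative with respect to that length. So the speed is bounded above and below, and $\tau_*<\infty$.

In the coordinates \eqref{eqn:GNC}, the conserved energy of $c$ is $E=u^2\dot v-\dot\lambda-b(\dot y)>0$, and
\[
0\geq g(\dot c,\dot c)=u^2\dot v^2-2E\dot v+\gamma(\dot y,\dot y).
\]
Thus $0\leq\gamma(\dot y,\dot y)\leq2E\dot v$. Since the gradient of $v$ is $\partial_\lambda$ and the components $g_{\lambda\mu}$ are constant,
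\begin{equation}\label{eqn:Gammav}
\Gamma^v_{\mu\nu}=-\tfrac12\partial_\lambda g_{\mu\nu}.
\end{equation}
For small $\lambda$, \eqref{eqn:leading} gives $u\,\partial_\lambda u\geq\lambda/2$ and $|\partial_\lambda b|\leq C\lambda$. Hence
\[
\ddot v=-u\,\partial_\lambda u\,\dot v^2+\dot v\,\partial_\lambda b(\dot y)+\tfrac12\partial_\lambda\gamma(\dot y,\dot y)\leq C'\gamma(\dot y,\dot y)\leq2C'E\dot v .
\]
It follows that $\dot v$ stays bounded, and with it $\dot y$ and $\dot\lambda$.
\end{proof}

\begin{lemma}\label{lem:transition}
There is a coordinate ball $B$ centred at $z_*$ such that $\varphi$ is defined on $B^+=B\cap\{\lambda>0\}$, and the Jacobian matrix $G=D\varphi$ and its inverse are $C^\alpha$ on the closure of $B^+$.
\end{lemma}

\begin{proof}
Let $\Gamma_\mu$ be the matrix $(\Gamma^\kappa_{\mu\nu})$, and let $\tilde\Gamma(\varphi)[X]$ be the corresponding matrix of $\tilde g$ in the direction $X$. As $\varphi$ is an isometry,
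\begin{equation}\label{eqn:transformation}
\partial_\mu G=G\,\Gamma_\mu-\tilde\Gamma(\varphi)[\partial_\mu\varphi]\,G .
\end{equation}
Along $c$ this is a linear equation for $G$, with bounded coefficients by Lemma \ref{lem:geodesic}. So $G$ is bounded along $c$ near $\tau_*$.

Now follow a straight segment in $\{\lambda>0\}$ at unit speed, starting from $c(\tau)$. As long as its image stays in a fixed compact neighbourhood of the limit point, $|\varphi'|\leq|G|$ and $|G'|\leq C(1+|G|^2)$. Hence there is a length, independent of $\tau$ near $\tau_*$, for which the image does stay there and $G$ stays bounded. Taking $c(\tau)$ close enough to $z_*$ shows that $G$ is bounded on some $B^+$. So is $G^{-1}=g^{-1}G^T\tilde g(\varphi)$.

By \eqref{eqn:transformation}, $G$ is Lipschitz on the convex set $B^+$. If $G$ is $C^s$ up to the boundary, with $s$ not an integer, then the right side of \eqref{eqn:transformation} is $C^{\min(s,\alpha-1)}$, and so $G$ is $C^{\min(s+1,\alpha)}$. After finitely many steps $G$ is $C^\alpha$, and then so is $G^{-1}$.
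\end{proof}

\subsection{Proof of $C^{\alpha_i}$-regularity}

\begin{thm}\label{thm:local}
For every configuration, $(M,g)$ has an extension which crosses every horizon and is of class $C^{\alpha_i}$ near the $i$-th one, or analytic there if $\alpha_i=\infty$. The Maxwell field extends continuously, and the Einstein--Maxwell equations hold in the sense of distributions. No extension of class $C^\beta$ with $\beta>\alpha_i$ crosses the $i$-th horizon.
\end{thm}

\begin{proof}
For each $i$, attach $\R\times(-\e,\e)\times\Sph$ to $M$ by the coordinates of Proposition \ref{prop:GNC}, and use the fields $\bar g,\bar F$ on $\lambda\leq0$. The null geodesics tangent to $\partial_\lambda$ reach $\lambda=0$, so every horizon is crossed. If $\alpha_i=\infty$ the resulting fields are analytic. Otherwise the metric is $\bar g$ plus a finite sum of terms $\max(\lambda,0)^\mu K_\mu(\lambda,y)$, with $\mu\geq\alpha_i$ and $K_\mu$ analytic, by Proposition \ref{prop:firstterm}. It is therefore $C^{\alpha_i}$. The Christoffel symbols and $F$ are continuous across $\lambda=0$, and their derivatives on either side are locally integrable. So the field equations, which hold on both sides, acquire no term supported on $\lambda=0$.

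For the converse, put $\alpha=\alpha_i$ and suppose that a $C^\beta$ extension with $\beta>\alpha$ crosses the $i$-th horizon. We may assume $\beta<\lfloor\alpha\rfloor+1$. With $G$ as in Lemma \ref{lem:transition}, set
\[
A_\mu=G^{-1}\partial_\mu G,\qquad Z_\mu=G^{-1}\,\tilde\Gamma(\varphi)[\partial_\mu\varphi]\,G .
\]
On the closure of $B^+$ the matrices $A_\mu$ are $C^{\alpha-1}$. The matrices $Z_\mu$ are $C^{\beta-1}$, because $\beta-1<\alpha$. Equation \eqref{eqn:transformation} says that $\Gamma_\mu=A_\mu+Z_\mu$. From the definition of $A_\mu$, in the sense of distributions on $B^+$,
\[
\partial_\lambda A_\mu-\partial_\mu A_\lambda=-[A_\lambda,A_\mu].
\]
Take the entry with upper index $v$ and lower index $\nu$, where $\mu,\nu\neq\lambda$. By \eqref{eqn:Gammav},
\begin{equation}\label{eqn:key}
-\tfrac12\partial_\lambda^2g_{\mu\nu}=\partial_\lambda(Z_\mu)^v_\nu-\partial_\mu(Z_\lambda)^v_\nu-[A_\lambda,A_\mu]^v_\nu .
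\end{equation}

Let $\chi(v,y)$ be a test function supported close to $z_*$, and put $w(\lambda)=\int g_{\mu\nu}\,\chi\,dv\,dy$. Multiply \eqref{eqn:key} by $\chi$ and move $\partial_\mu$ onto $\chi$. This gives $w''=w_1'+w_2$, where $w_1$ is $C^{\beta-1}$ and $w_2$ is $C^{\alpha-1}$ up to $\lambda=0$. Hence $w$ is $C^\beta$ up to $\lambda=0$, so it differs from a polynomial by at most $C\lambda^\beta$. On the other hand, by Proposition \ref{prop:firstterm},
\[
w(\lambda)=\int\bar g_{\mu\nu}\,\chi\,dv\,dy+\lambda^\alpha\int K_{\mu\nu}|_{\lambda=0}\,\chi\,dv\,dy+o(\lambda^\alpha),
\]
and the first term is analytic in $\lambda$. As $\alpha<\beta$ is not an integer, the second integral vanishes. Since $\chi$ is arbitrary, $K|_{\lambda=0}$ vanishes on an open set, and by analyticity everywhere. This contradicts Proposition \ref{prop:firstterm}.
\end{proof}

\begin{corollary}
Let $N\geq2$. If $D\geq6$, no smooth extension crosses any horizon. If $D=5$, the $i$-th horizon is crossed by a smooth extension if and only if the configuration is symmetric under $x\mapsto2x_i-x$.
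\end{corollary}

\begin{proof}
By Theorem \ref{thm:local} we must decide when $\alpha_i=\infty$. For $p=2$ this means that $h_i$ is even about $x_i$, which is the stated symmetry. Let $p\geq3$, $\zeta=e^{2\pi\sqrt{-1}/p}$, $d_j=x_j-x_i$ and $R=\min_{j\neq i}|d_j|$. Let $\omega$ point from $x_i$ to a nearest centre. The function
\[
f(z)=\sum_{j\neq i}m_j\left(z^2-2z\,\omega\cdot d_j+|d_j|^2\right)^{-p/2}=\sum_lP_{i,l}(\omega)z^l
\]
is holomorphic in $|z|<R$, and $\alpha_i=\infty$ would imply $f(\zeta z)=f(z)$. As $r\uparrow R$, $f(r)$ grows like $(R-r)^{-p}$. A real quadratic has no double root at the non-real point $\zeta R$, so $|f(\zeta r)|\leq C(R-r)^{-p/2}$. Hence $\alpha_i$ is finite.
\end{proof}

For collinear centres in $D=5$, the sufficiency of the symmetry was observed in \cite{CandlishReall}.

\section{Simultaneous Regularity of All Horizons}\label{sec:all}

One horizon can be improved by surrounding it with further black holes, but these have horizons of their own. To prove Theorem \ref{thm:main} we need to know which multipoles can vanish at all centres together.

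\subsection{A Sum Rule for the Multipoles}

Evaluate each polynomial $P_{i,l}$ on the position vector of its own centre, and put
\[
U_l=\sum_{i=1}^Nm_iP_{i,l}(x_i).
\]
For $N\geq2$ we have $U_0=\sum_{i\neq j}m_im_j|x_i-x_j|^{-p}>0$. The first identity below is Euler's relation for this homogeneous function.

\begin{proposition}\label{prop:sumrule}
Every configuration satisfies
\begin{equation}\label{eqn:sumrule}
U_1=-\frac p2\,U_0,\qquad U_3+\frac{p+2}{2}\,U_2=\frac{p(p+1)(p+2)}{24}\,U_0 .
\end{equation}
Consequently, if $N\geq2$, some dipole is non-zero, and some quadrupole or octupole is non-zero.
\end{proposition}

\begin{proof}
For small $s$ consider
\[
\Phi(s)=\sum_{i\neq j}m_im_j\left|e^{s/2}x_i-e^{-s/2}x_j\right|^{-p}.
\]
Exchanging $i$ and $j$ shows that $\Phi$ is even. With $a=p/2$, the expansion \eqref{eqn:multipoles} gives
\[
\Phi(s)=e^{as}\sum_im_ih_i(e^sx_i)=e^{as}\sum_{l\geq0}U_l\,(e^s-1)^l .
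\]
The equations $\Phi'(0)=0$ and $\Phi'''(0)=0$ therefore read
\[
aU_0+U_1=0,\qquad a^3U_0+(3a^2+3a+1)U_1+6(a+1)U_2+6U_3=0 .
\]
Eliminating $U_1$ from the second one gives \eqref{eqn:sumrule}.
\end{proof}

\subsection{Tide-Free Configurations}\label{sec:tidefree}

\begin{definition}
A configuration with $N\geq2$ is \emph{tide-free} if $P_{i,2}=0$ for all $i$.
\end{definition}

The Hessian of $h_i$ at $x_i$ is $pn$ times the trace-free part of
\begin{equation}\label{eqn:T}
T(x_i)=\sum_{j\neq i}m_j\frac{(x_j-x_i)\otimes(x_j-x_i)}{|x_j-x_i|^{n+2}} .
\end{equation}
So a configuration is tide-free exactly when every $T(x_i)$ is a multiple of the identity. This is impossible if the centres lie in a hyperplane, which is why no such configuration is met in \cite{Welch,CandlishReall,GKRS}.

Each centre brings $n+1$ parameters and $n(n+1)/2-1$ conditions, so the problem is overdetermined. It can be balanced by symmetry. For each $w\in\{-1,0,1\}^n$, place a mass $m_k$ at the point $a_kw$, where $k=|w|^2$ and $a_k,m_k>0$. From here on the masses are indexed by $k=0,\dots,n$. We call this configuration of $3^n$ centres a \emph{grid}.

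A grid is invariant under signed permutations of the coordinates. Hence $T(0)$ is a multiple of the identity, and it is enough to consider
\[
T^k=T(a_kw_k),\qquad w_k=(\underbrace{1,\dots,1}_{k},0,\dots,0),\qquad1\leq k\leq n .
\]
The symmetries fixing $w_k$ force $T^k$ to act as a scalar on each of three subspaces: the line through $w_k$, its orthogonal complement in $\R^k\times\{0\}$, and $\{0\}\times\R^{n-k}$. The grid is therefore tide-free if and only if
\begin{equation}\label{eqn:gridconditions}
T^k_{12}=0\quad(2\leq k\leq n),\qquad T^k_{nn}=T^k_{11}\quad(1\leq k\leq n-1).
\end{equation}

\begin{proposition}\label{prop:large}
There is a tide-free grid in $\R^n$ for every sufficiently large $n$.
\end{proposition}

\begin{proof}
Take parameters $\xi_2,\dots,\xi_n$ and $\eta_1,\dots,\eta_{n-1}$ in $[-1,1]$, put $\xi_1=0$, and define
\[
a_0=m_0=m_1=1,\qquad a_k=a_{k-1}-n^{-4}\xi_k,\qquad m_{k+1}=\tfrac12(1+\eta_k/n)\,m_{k-1}.
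\]
In this proof $O$ and $o$ have their usual meaning as $n\to\infty$, uniformly in $k$ and in the parameters. We have $|a_k-1|\leq n^{-3}$, and $2^{k/2}m_k$ lies between two positive absolute constants. If $|w-w_k|^2=q\geq1$, then the vector $d$ from $a_kw_k$ to the centre labelled by $w$ has length $\sqrt q\,(1+O(n^{-5/2}))$. That centre contributes to $T^k$ at most a constant times its mass times $q^{-n/2}$.

There are at most $(2n+1)^{24}$ centres with $2\leq q\leq24$, and their masses are $O(m_{k-1})$. There are at most $3^n$ centres with $q\geq25$, and their masses are $O(2^{n/2}m_{k-1})$. Since $3\sqrt2<5$, the total contribution of $q\geq2$ to $T^k/m_{k-1}$ is exponentially small.

For $q=1$ we have $|d|^{-n-2}=1+O(n^{-3/2})$. In terms of the standard basis $e_j$, these centres are given by
\begin{align*}
d&=n^{-4}\xi_kw_k-a_{k-1}e_j,&& j\leq k,\quad\text{with mass }m_{k-1},\\
d&=-n^{-4}\xi_{k+1}w_k\pm a_{k+1}e_j,&& j>k,\quad\text{with mass }m_{k+1}.
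\end{align*}
Summing their contributions gives, for the values of $k$ in \eqref{eqn:gridconditions},
\[
-\frac{n^4\,T^k_{12}}{2m_{k-1}}=\xi_k+o(1),\qquad\frac{n\,(T^k_{nn}-T^k_{11})}{m_{k-1}}=\eta_k+o(1).
\]
The left sides define a continuous map $\Psi$ from $[-1,1]^{2n-2}$ to $\R^{2n-2}$. For large $n$, the map $\mathrm{id}-\Psi$ sends the cube into itself. By Brouwer's theorem it has a fixed point, which solves \eqref{eqn:gridconditions}.
\end{proof}

For $n=5$ the nearest neighbours no longer dominate, but the eight equations \eqref{eqn:gridconditions} still have a solution.

\begin{proposition}\label{prop:243}
There is a tide-free grid in $\R^5$. It has $243$ centres, with
\[
(a_1,\dots,a_5)\approx(1.532,\,1.199,\,1,\,0.911,\,0.817),\quad
(m_0,\dots,m_5)\approx(1,\,3.85,\,1.07,\,1,\,0.37,\,0.38).
\]
\end{proposition}

The proof applies Brouwer's theorem near an explicit approximate solution. It is given in Appendix \ref{sec:appendix}.

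\subsection{The Optimal Regularity}

\begin{thm}\label{thm:main}
Consider a Majumdar--Papapetrou spacetime of dimension $D\geq5$ with $N\geq2$ black holes, and let
\[
\alpha=\begin{cases}
5/2&\text{if }D=5,\\
(D-1)/(D-3)&\text{if }D\geq6\text{ and the configuration is not tide-free},\\
7/3&\text{if }D=6\text{ and the configuration is tide-free},\\
D/(D-3)&\text{if }D\geq7\text{ and the configuration is tide-free}.
\end{cases}
\]
For $\beta\geq1$, a $C^\beta$ extension crossing every horizon exists if and only if $\beta\leq\alpha$. Tide-free configurations exist for $D=6$ and for all sufficiently large $D$.

In particular, multi-black holes with a $C^2$ extension crossing every horizon exist for $D=5$ and $D=6$, and for no $D\geq7$. For no $D\geq5$ is there one with a $C^3$ extension crossing every horizon.
\end{thm}

\begin{proof}
By Theorem \ref{thm:local}, the first claim amounts to $\alpha=\min_i\alpha_i$. Proposition \ref{prop:sumrule} provides a non-zero dipole, so $\min_i\alpha_i\leq e(1)=2+1/p$.

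If $D=5$, the fractional degrees are the odd ones. They all have $e(l)\geq5/2=e(1)$, so the minimum is $5/2$.

If $D\geq6$, the degree $2$ is fractional and $e(2)=(D-1)/(D-3)$ is the smallest of all the $e(l)$. It is the minimum unless the configuration is tide-free.

Now let the configuration be tide-free. If $D=6$, the degree $3$ is not fractional, and $e(l)\geq7/3=e(1)$ for $l\geq4$. So the minimum is $7/3$. If $D\geq7$, the degree $3$ is fractional, and $e(3)=D/(D-3)$ is the smallest of the $e(l)$ with $l\neq2$. Some octupole is non-zero by Proposition \ref{prop:sumrule}, so this value is the minimum.

Tide-free configurations are supplied by Propositions \ref{prop:large} and \ref{prop:243}. The last statements follow because $D/(D-3)<2$ for $D\geq7$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{thm:main} sharpens the uniqueness theory of static black holes. Theorem 1 of \cite{Lucietti} concerns static, asymptotically flat Einstein--Maxwell solutions whose mass equals the absolute value of their charge. It assumes that the fields are smooth and the static Killing field $X$ is timelike in the domain of outer communication, and that $X$ is null on the event horizon. At the horizon, $g$ and $F(X,\cdot)$ are to be $C^1$, $F$ is to be continuous, and the fields and derived quantities are to be smooth in tangential directions. Each horizon component is to have a smooth cross-section that is not Ricci-flat. The conclusion is that the domain of outer communication is given by \eqref{eqn:H} and \eqref{eqn:MP}, with one centre for each component. If in addition the metric is $C^3$ at the horizon and $D\geq5$, or $C^2$ and $D\geq7$, then Theorem \ref{thm:main} leaves only $N=1$, the extreme Reissner--Nordstr\"om solution.

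For the example of Proposition \ref{prop:243}, the curvature is continuous across all $243$ horizons and the Einstein equation holds there pointwise. This property is delicate. A generic change of the masses or positions restores a quadrupole and lowers the exponent from $7/3$ to $5/3$.

Two questions on tide-free configurations are not answered here.
\begin{enumerate}
\item Do they exist for every $D\geq7$? The bound $D/(D-3)$ holds in all these dimensions, but we have shown that it is attained only for large $D$.
\item What is the least number of centres of a tide-free configuration in $\R^5$? This is the least $N\geq2$ for which a six-dimensional Majumdar--Papapetrou spacetime can have all its horizons $C^2$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{CandlishReall} G.~N. Candlish and H.~S. Reall, \emph{On the smoothness of static multi-black hole solutions of higher-dimensional Einstein--Maxwell theory}, Class. Quantum Grav. \textbf{24} (2007), 6025; arXiv:0707.4420.

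\bibitem{Chrusciel} P.~T. Chru\'sciel, \emph{Conformal boundary extensions of Lorentzian manifolds}, J. Differential Geom. \textbf{84} (2010), 19--44.

\bibitem{GHT} G.~W. Gibbons, G.~T. Horowitz and P.~K. Townsend, \emph{Higher-dimensional resolution of dilatonic black hole singularities}, Class. Quantum Grav. \textbf{12} (1995), 297.

\bibitem{Gowdigere} C.~N. Gowdigere, \emph{On the smoothness of horizons in the most generic multi center black hole and membrane solutions}, arXiv:1407.5338.

\bibitem{GKRS} C.~N. Gowdigere, A.~Kumar, H.~Raj and Y.~K. Srivastava, \emph{On the smoothness of multi center coplanar black hole and membrane horizons}, Gen. Relativ. Gravit. \textbf{51} (2019), 146; arXiv:1401.5189.

\bibitem{HartleHawking} J.~B. Hartle and S.~W. Hawking, \emph{Solutions of the Einstein--Maxwell equations with many black holes}, Commun. Math. Phys. \textbf{26} (1972), 87--101.

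\bibitem{KIMT} M.~Kimura, H.~Ishihara, K.~Matsuno and T.~Tanaka, \emph{A simple diagnosis of non-smoothness of black hole horizon: curvature singularity at horizons in extremal Kaluza--Klein black holes}, Class. Quantum Grav. \textbf{32} (2015), 015005; arXiv:1407.6224.

\bibitem{Lucietti} J.~Lucietti, \emph{All higher-dimensional Majumdar--Papapetrou black holes}, Ann. Henri Poincar\'e \textbf{22} (2021); arXiv:2009.05358.

\bibitem{Majumdar} S.~D. Majumdar, \emph{A class of exact solutions of Einstein's field equations}, Phys. Rev. \textbf{72} (1947), 390.

\bibitem{Myers} R.~C. Myers, \emph{Higher-dimensional black holes in compactified space-times}, Phys. Rev. D \textbf{35} (1987), 455.

\bibitem{Papapetrou} A.~Papapetrou, \emph{A static solution of the equations of the gravitational field for an arbitrary charge distribution}, Proc. Roy. Irish Acad. A \textbf{51} (1947), 191.

\bibitem{SbierskiHolonomy} J.~Sbierski, \emph{On holonomy singularities in general relativity and the $C^{0,1}_{\mathrm{loc}}$-inextendibility of spacetimes}, Duke Math. J. \textbf{171} (2022); arXiv:2007.12049.

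\bibitem{SbierskiUniqueness} J.~Sbierski, \emph{Uniqueness and non-uniqueness results for spacetime extensions}, arXiv:2208.07752.

\bibitem{Welch} D.~L. Welch, \emph{On the smoothness of the horizons of multi-black hole solutions}, Phys. Rev. D \textbf{52} (1995), 985; arXiv:hep-th/9502146.

\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:243}}\label{sec:appendix}

Let $n=5$, $f_A=(1,-1,0,0,0)/\sqrt2$ and $f_B=(0,0,0,0,1)$. By Section \ref{sec:tidefree}, a grid is tide-free if and only if the eight numbers
\[
\mathcal E_{kX}=T^k(f_X,f_X)-\tfrac1k\,T^k(w_k,w_k),\qquad kX=1B,\,2A,\,2B,\,3A,\,3B,\,4A,\,4B,\,5A,
\]
vanish. Rows are always listed in this order. By \eqref{eqn:T}, $\mathcal E=\mathsf M(a)\,m$, where $m=(m_0,\dots,m_5)$ and
\begin{equation}\label{eqn:M}
\mathsf M_{kX,j}(a)=\sum_{\substack{w\in\{-1,0,1\}^5\\|w|^2=j,\ w\neq w_k}}\frac{(d\cdot f_X)^2-(d\cdot w_k)^2/k}{|d|^7},\qquad d=a_jw-a_kw_k .
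\end{equation}
In each of the eight cases $f_X$ is orthogonal to $w_k$. With $s=w\cdot w_k$, the summand is therefore
\[
\frac{a_j^2(w\cdot f_X)^2-(a_js-ka_k)^2/k}{(ka_k^2+ja_j^2-2a_ka_js)^{7/2}} .
\]
Collecting equal values of $s$ reduces each entry to at most eight terms. For instance, in $\mathsf M_{5A,4}$ the values $s=\pm4,\pm2,0$ are each taken by $5,20,30$ vectors $w$, and the corresponding sums of $(w\cdot f_A)^2$ are $1,16,30$. The numerical values below come from evaluating these finite sums and their derivatives at one rational point.

\subsection{The Approximate Solution}

Let
\begin{align*}
(a_1^*,\dots,a_5^*)&=(1.532281,\ 1.199089,\ 1,\ 0.911060,\ 0.817012),\\
(m_0^*,\dots,m_5^*)&=(1,\ 3.850039,\ 1.066435,\ 1,\ 0.368677,\ 0.380985).
\end{align*}
With an error of at most $10^{-6}$ in each entry, $\mathsf M(a^*)$ equals
\[
\left(\begin{array}{rrrrrr}
-0.118388&-0.066484&0.282774&0.062353&0.034496&-0.005974\\
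-0.071313&0.286413&-0.114465&-0.670770&-0.452215&-0.188524\\
-0.071313&-0.208053&-0.174696&0.890129&0.367070&0.087065\\
-0.064150&-0.033696&0.641270&-0.266553&-0.407518&-0.192126\\
-0.064150&-0.152304&-0.427394&-0.077812&2.645367&0.548155\\
-0.049787&-0.081563&-0.091088&0.662245&-0.203417&-0.331514\\
-0.049787&-0.130263&-0.388983&-0.870748&0.589803&4.250637\\
-0.049140&-0.091149&-0.186983&-0.092160&1.955630&-0.077068
\end{array}\right).
\]
Keep $a_3=m_0=m_3=1$, and regard $\mathcal E$ as a function of $z=(\xi_1,\xi_2,\xi_4,\xi_5,\eta_1,\eta_2,\eta_4,\eta_5)$ through
\[
a_j=a_j^*+\xi_j,\qquad m_j=m_j^*(1+5\eta_j),\qquad j=1,2,4,5 .
\]
We use the maximum norm on $\R^8$ and the associated operator norm. The product of the displayed matrix with $m^*$ has norm less than $3\cdot10^{-6}$, and $\sum_jm_j^*<8$. Hence
\begin{equation}\label{eqn:residual}
\|\mathcal E(0)\|<1.1\cdot10^{-5}.
\end{equation}
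With an error of at most $0.02$ in each entry, the Jacobian $D\mathcal E(0)$ equals
\[
J=\left(\begin{array}{rrrrrrrr}
-3.00&1.12&0.65&0.31&-1.28&1.51&0.06&-0.01\\
2.45&-10.53&1.51&0.64&5.51&-0.61&-0.83&-0.36\\
2.81&-7.72&0.73&0.35&-4.01&-0.93&0.68&0.17\\
1.55&2.54&2.47&0.91&-0.65&3.42&-0.75&-0.37\\
1.68&3.58&-0.95&0.10&-2.93&-2.28&4.88&1.04\\
1.20&2.02&-18.28&2.64&-1.57&-0.49&-0.37&-0.63\\
1.23&2.17&-15.60&-0.75&-2.51&-2.07&1.09&8.10\\
1.11&1.75&4.34&-16.96&-1.75&-1.00&3.60&-0.15
\end{array}\right).
\]
Gaussian elimination shows that this rational matrix is invertible. The largest absolute row sum of its inverse is that of the seventh row, and is about $0.85$. We only use
\begin{equation}\label{eqn:jacobian}
\|J^{-1}\|\leq1,\qquad\|D\mathcal E(0)-J\|\leq0.16 .
\end{equation}

\subsection{The Remainder}

Put $\e=2.5\cdot10^{-5}$ and let $\|z\|\leq\e$. Each summand in \eqref{eqn:M} has the form $\phi(d)=q(d)|d|^{-7}$, where $q$ is a quadratic form with eigenvalues $1$, $-1$ and $0$. In a unit direction, the first two derivatives of $q$ are bounded by $2|d|$ and $2$, and those of $|d|^{-7}$ by $7|d|^{-8}$ and $56|d|^{-9}$. So the first two derivatives of $\phi$ are bounded by $9|d|^{-6}$ and $86|d|^{-7}$.

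At $z=0$ all distances exceed $0.8$, and the total mass of the $243$ centres is less than $204$. For $k=1,\dots,5$, the sum of $m_j|d|^{-7}$ over the other $242$ centres is within $0.1$ of
\[
4.0,\quad7.9,\quad7.8,\quad12.0,\quad10.5
\]
respectively. Along the segment $\tau z$, $0\leq\tau\leq1$, each $d$ moves with constant velocity of length at most $\sqrt{20}\,\e$. Each mass is an affine function of $\tau$, is at most $\hat m_j=m_j^*(1+5\e)$, and has derivative at most $5\e\hat m_j$ in absolute value. On the whole segment we therefore have, using H\"older's inequality for the second sum,
\[
\sum\hat m_j|d|^{-7}<12.5,\qquad\sum\hat m_j|d|^{-6}\leq12.5^{6/7}\cdot205^{1/7}<19 .
\]
It follows that
\begin{equation}\label{eqn:second}
\left\|\frac{d^2}{d\tau^2}\mathcal E(\tau z)\right\|\leq\left(86\cdot20\cdot12.5+2\cdot5\cdot9\cdot\sqrt{20}\cdot19\right)\e^2<3\cdot10^4\,\e^2 .
\end{equation}

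\begin{proof}[Proof of Proposition \ref{prop:243}]
By Taylor's formula, \eqref{eqn:residual}, \eqref{eqn:jacobian} and \eqref{eqn:second}, every $z$ with $\|z\|\leq\e$ satisfies
\[
\|z-J^{-1}\mathcal E(z)\|\leq\|Jz-\mathcal E(z)\|\leq1.1\cdot10^{-5}+0.16\,\e+1.5\cdot10^4\,\e^2=2.4375\cdot10^{-5}<\e .
\]
So the continuous map $z\mapsto z-J^{-1}\mathcal E(z)$ sends the cube $\|z\|\leq\e$ into itself. By Brouwer's theorem it has a fixed point. There $\mathcal E=0$ and all $a_j$ and $m_j$ are positive, so the corresponding grid is tide-free.
\end{proof}

\end{document}
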